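\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ed}{\mathbb{E}_{\rm d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Vd}{\mathrm{Var}_{\rm d}}
\newcommand{\CN}{{\cal CN}}
\newcommand{\bg}{{\bf g}}
\newcommand{\br}{{\bf r}}
\newcommand{\bw}{{\bf w}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bB}{{\bf B}}

\begin{document}

\title{Large-Scale Fading Precoding and Decoding in Multi-Cell Massive MIMO Systems: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a multi-cell massive MIMO system, the reuse of pilots creates interference that survives as the number of base station antennas grows. Ashikhmin, Marzetta, and Li proved that Large-Scale Fading Precoding (LSFP) removes it: for every finite constellation, the mutual information between a symbol and its estimate tends to the entropy of the symbol.

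We give a short proof of this theorem. The idea is to fix the data and to group the received signal by antennas rather than by sources of interference. Up to vanishing noise, the estimate is then an average of i.i.d. variables whose mean is exactly the transmitted symbol, and the law of large numbers and Fano's inequality finish the proof. The fading does not have to be Gaussian. The same argument covers the uplink, where one normalization in the original protocol has to be corrected. Further, with one variance identity, it gives the downlink and uplink rate bounds for a finite number of antennas.
\end{abstract}

\section{Introduction}

A massive MIMO base station uses a large number $M$ of antennas to serve a few single-antenna users at the same time. It learns their channels from uplink pilots. Since coherence blocks are short, different cells have to share pilots, and the channel estimate of a user contains the channels of users in other cells. In \cite{Marzetta}, Marzetta showed that the resulting interference grows with $M$ as fast as the useful signal. This effect is known as {\em pilot contamination}.

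In \cite{AM12}, Ashikhmin and Marzetta proposed to cancel this interference by mixing the symbols of pilot-sharing users, with weights that depend only on large-scale fading. In \cite{AML} (see also the later journal article \cite{ALM18}), Ashikhmin, Marzetta, and Li analyzed this scheme. Their main theorem, \cite[Theorem 4]{AML}, says that Zero-Forcing LSFP is asymptotically free of interference and noise. They also stated an uplink analog for Large-Scale Fading Decoding (LSFD), and derived rate bounds for finite $M$ \cite[Theorems 6--8]{AML}. All our references to the details of their work are to the arXiv version \cite{AML}.

The proof of the main theorem in \cite{AML} separates the inner products of channel vectors according to pilots, finds the limit of each, and assembles the limits into a matrix. An appendix on posterior probabilities then passes to mutual information. For finite $M$, the received signal is split into six terms, which are shown to be uncorrelated and are evaluated one at a time, separately for each link.

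Later work has mainly extended the setting. The uplink was studied further in \cite{Adhikary}. Correlated Rayleigh and Rician channels were treated in \cite{Chien} and \cite{Demir}, again by splitting the signal into types of interference, in the manner of the use-and-then-forget bound \cite{Book}. The introduction of \cite{Chien} has a brief two-cell explanation of the limit, which does not address convergence of mutual information. In \cite{BHS}, unbounded rates were obtained for a different scheme, MMSE processing, when the channel covariance matrices are asymptotically linearly independent.

In this work, we do not separate the sources of interference at all. We fix the data symbols and write the received signal as a sum with one term per antenna. The main theorem then needs one covariance, one application of the law of large numbers, and Fano's inequality. The bounds for finite $M$ need in addition the variance of one product of two Gaussian scalars. Channel estimation errors, case distinctions between interferers, and cross-correlations of interference terms never appear. No result of \cite{AML} is used.

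The tools are known, and our contribution is the way they are put together. Averaging over antennas for fixed data is standard in noncoherent detection \cite{Manolakos}, \cite{Chen}. In \cite{Atzeni}, the mean and variance of a matched filter output for a fixed symbol were computed for one-bit receivers. Lemma \ref{lem:var} below is a case of the Gaussian moment theorem \cite{Reed}, and Lemma \ref{lem:rate} is the bound of \cite{Medard}, \cite{HH}. We prove both.

The rest of the paper has three parts. In Section \ref{sec:model}, we recall the model. In Section \ref{sec:limit}, we prove the main theorem and its uplink version. In Section \ref{sec:finite}, we obtain the bounds for finite $M$. Appendix A shows that our correction of the uplink protocol is necessary.

\section{System Model}\label{sec:model}

We use the model of \cite{AML}. There are $L$ cells, each with $K$ users and one base station with $M$ antennas. The indices $j,l,v$ run over cells, $k,n$ over users, and $m$ over antennas. A bar denotes complex conjugation, $\Var[X]=\E|X-\E X|^2$, and logarithms are binary.

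\subsection{Channel Model}

The channel between the $j$-th base station and the $k$-th user of the $l$-th cell is the same in both directions. It is a vector $\bg_j^{[kl]}\in\mathbb{C}^M$ with entries
$$
g_{mj}^{[kl]}\sim \CN(0,\beta_j^{[kl]}).
$$
The large-scale fading coefficients $\beta_j^{[kl]}>0$ are fixed and known, and do not depend on $M$. All noise samples are $\CN(0,1)$. The channel coefficients and noise samples are mutually independent.

By {\em data} we mean the collection of all downlink symbols $s^{[kl]}$, or of all uplink symbols $x^{[kl]}$, in one channel use. The data are independent of channels and noise. We write $\Ed$ and $\Vd$ for the mean and variance conditional on the data.

\subsection{Time-Division Duplexing Protocol}

Let $\rho_f$ and $\rho_r$ be the downlink and uplink powers. The $k$-th user of every cell sends the pilot $\br^{[k]}\in\mathbb{C}^\tau$, where $\br^{[1]},\ldots,\br^{[K]}$ are orthonormal. Put $p=\rho_r\tau$. Correlating its received pilot signal with $\br^{[k]}$, the $j$-th base station gets
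\begin{equation}\label{eq:z}
\bz_j^{[k]}=\sqrt{p}\sum_l \bg_j^{[kl]}+{\bf W}_j\br^{[k]},
\end{equation}
where ${\bf W}_j$ is an $M\times\tau$ noise matrix. Its MMSE channel estimate is $\hat{\bg}_j^{[kj]}=\theta_j^{[k]}\bz_j^{[k]}$, where
$$
\theta_j^{[k]}=\frac{\sqrt{p}\,\beta_j^{[kj]}}{(\eta_j^{[k]})^2},\qquad
\eta_j^{[k]}=\Big(1+p\sum_l\beta_j^{[kl]}\Big)^{1/2}.
$$
During uplink data transmission it receives
\begin{equation}\label{eq:yj}
\by_j=\sqrt{\rho_r}\sum_{n,v}\bg_j^{[nv]}x^{[nv]}+\bw_j,
\end{equation}
where $\bw_j$ is noise.

For fixed data, the entries $z_{mj}^{[k]}$ and $y_{mj}$ are complex linear combinations of the channel coefficients and noise samples at antenna $(m,j)$. These collections of variables are independent for different antennas, and their distribution does not depend on $m$ or $M$.

\section{Large-Scale Fading Precoding and Interference Free Systems}\label{sec:limit}

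\subsection{Pilot Contamination}

From \eqref{eq:z} we read off
\begin{equation}\label{eq:cov}
\E\big[\bar z_{mj}^{[n]}\,g_{mj}^{[kl]}\big]=\delta_{nk}\sqrt{p}\,\beta_j^{[kl]},
\end{equation}
where $\delta_{nk}$ is Kronecker's delta. Pilot contamination is the fact that for $n=k$ this covariance is nonzero for every cell $l$, and not only for $l=j$. It is the only moment that has to be computed in this section.

\subsection{Large-Scale Fading Precoding}

The downlink protocol of \cite{AML} is as follows.

\noindent{\bf Large-Scale Fading Precoding (LSFP)}
\begin{enumerate}
\item From the large-scale fading coefficients, a network controller computes $L\times L$ matrices $\Phi^{[k]}$ with $(j,v)$ entries $\phi_j^{[kv]}$.
\item The $j$-th base station forms the symbols
$$
c_j^{[k]}=\sum_v\phi_j^{[kv]}s^{[kv]}.
$$
\item It transmits $\sqrt{\rho_f}\sum_n c_j^{[n]}\hat{\bg}_j^{[nj]\dag}/\lambda_j^{[n]}$, where $\lambda_j^{[n]}=\sqrt{M}\theta_j^{[n]}\eta_j^{[n]}$ is the root mean square norm of $\hat{\bg}_j^{[nj]}$.
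\end{enumerate}
Thus the $k$-th user of the $l$-th cell receives, with noise $w^{[kl]}$,
\begin{equation}\label{eq:ykl}
y^{[kl]}=\sqrt{\frac{\rho_f}{M}}\sum_{j,n}\frac{c_j^{[n]}}{\eta_j^{[n]}}\,\bz_j^{[n]\dag}\bg_j^{[kl]}+w^{[kl]}.
\end{equation}

Let $\bB_{\rm D}^{[k]}$ be the matrix with $(l,j)$ entry $\beta_j^{[kl]}/\eta_j^{[k]}$. As in \cite{AML}, assume that these matrices are invertible. {\em Zero-Forcing LSFP} (ZF-LSFP) uses $\Phi^{[k]}=\sqrt{\rho_A}(\bB_{\rm D}^{[k]})^{-1}$, where the constant $\rho_A>0$ is chosen so that all rows have norm at most one. This choice means that
\begin{equation}\label{eq:zf}
\sum_j\frac{\beta_j^{[kl]}}{\eta_j^{[k]}}\,c_j^{[k]}=\sqrt{\rho_A}\,s^{[kl]}.
\end{equation}
The user estimates its symbol by
$$
\hat s_M^{[kl]}=\frac{y^{[kl]}}{\sqrt{M\rho_f\rho_A p}}.
$$
We can now state the main theorem, which is \cite[Theorem 4]{AML}.

\begin{theorem}\label{thm:down}
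Let the data symbols take values in a finite set ${\cal R}\subset\mathbb{C}$, with an arbitrary distribution. Then, under ZF-LSFP, for all $k$ and $l$,
$$
\lim_{M\to\infty}I(\hat s_M^{[kl]};s^{[kl]})=H(s^{[kl]}).
$$
\end{theorem}

For the proof we use the following consequence of Fano's inequality.

\begin{lemma}\label{lem:fano}
If $s$ takes values in a finite set ${\cal R}\subset\mathbb{C}$ and $\hat s_M\to s$ in probability, then $I(\hat s_M;s)\to H(s)$.
\end{lemma}

\begin{IEEEproof}
Guess $s$ by rounding $\hat s_M$ to a nearest point of ${\cal R}$. If $\Delta>0$ is a lower bound on the distances between points of ${\cal R}$, the error probability satisfies $\epsilon_M\le\Pr(|\hat s_M-s|\ge\Delta/2)\to0$. Fano's inequality \cite[Theorem 2.10.1]{CT} states that
$$
H(s|\hat s_M)\le h_2(\epsilon_M)+\epsilon_M\log|{\cal R}|,
$$
where $h_2$ is the binary entropy function. The right side tends to zero.
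\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:down}]
Fix the data, so that all $c_j^{[n]}$ are constants. Grouping \eqref{eq:ykl} by the antenna index, we get
$$
\hat s_M^{[kl]}=\frac1M\sum_{m=1}^M X_m+\frac{w^{[kl]}}{\sqrt{M\rho_f\rho_A p}},
$$
where
$$
X_m=\frac1{\sqrt{\rho_A p}}\sum_{j,n}\frac{c_j^{[n]}}{\eta_j^{[n]}}\,\bar z_{mj}^{[n]}\,g_{mj}^{[kl]}.
$$
The $X_m$ are i.i.d. and integrable, with a distribution that does not depend on $M$. By \eqref{eq:cov} and \eqref{eq:zf},
$$
\Ed[X_m]=\frac1{\sqrt{\rho_A}}\sum_j\frac{\beta_j^{[kl]}}{\eta_j^{[k]}}\,c_j^{[k]}=s^{[kl]}.
$$
By the law of large numbers, $\hat s_M^{[kl]}\to s^{[kl]}$ in probability. This holds for each of the finitely many values of the data, and hence unconditionally. Lemma \ref{lem:fano} completes the proof.
\end{IEEEproof}

\subsection{Large-Scale Fading Decoding}

On the uplink, the combining is done after reception.

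\noindent{\bf Large-Scale Fading Decoding (LSFD)}
\begin{enumerate}
\item The controller computes $L\times L$ matrices $\Omega^{[k]}$ with $(l,j)$ entries $\omega_l^{[kj]}$.
\item The $j$-th base station sends it the matched filter outputs $\tilde x^{[kj]}=\hat{\bg}_j^{[kj]\dag}\by_j$.
\item The controller forms the estimates
\begin{equation}\label{eq:xhat}
\hat x_M^{[kl]}=\sum_j\omega_l^{[kj]}\,\frac{\tilde x^{[kj]}}{M\theta_j^{[k]}\sqrt{\rho_r p}}.
\end{equation}
\end{enumerate}
{\em Zero-Forcing LSFD} uses $\Omega^{[k]}=(\bB_{\rm U}^{[k]})^{-1}$, where $\bB_{\rm U}^{[k]}$ has $(j,v)$ entry $\beta_j^{[kv]}$ and is assumed invertible.

\begin{remark}
In \cite{AML}, the denominator in \eqref{eq:xhat} has $\theta_l^{[k]}$ in place of $\theta_j^{[k]}$, so the normalization is applied after combining. The two rules agree if $\theta_j^{[k]}$ does not depend on $j$. In general \cite[Theorem 6]{AML} fails for the printed rule (see Appendix A). The next theorem is its corrected form.
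\end{remark}

\begin{theorem}\label{thm:up}
Let the data symbols take values in a finite set ${\cal R}\subset\mathbb{C}$, with an arbitrary distribution. Then, under Zero-Forcing LSFD, for all $k$ and $l$,
$$
\lim_{M\to\infty}I(\hat x_M^{[kl]};x^{[kl]})=H(x^{[kl]}).
$$
\end{theorem}

\begin{IEEEproof}
Fix the data. Then $\hat x_M^{[kl]}$ is the average of the $M$ i.i.d. integrable variables
$$
X_m=\frac1{\sqrt{\rho_r p}}\sum_j\omega_l^{[kj]}\,\bar z_{mj}^{[k]}\,y_{mj}.
$$
By \eqref{eq:yj} and \eqref{eq:cov},
$$
\Ed[X_m]=\sum_j\omega_l^{[kj]}\sum_v\beta_j^{[kv]}x^{[kv]}=x^{[kl]}.
$$
The law of large numbers and Lemma \ref{lem:fano} apply as before.
\end{IEEEproof}

\begin{remark}
Neither proof uses Gaussian fading or independence of the data symbols. With the same linear estimates $\hat{\bg}_j^{[kj]}$, it is enough that the arrays $(g_{mj}^{[kl]})_{j,k,l}$ be i.i.d. in $m$, with a fixed distribution whose entries are uncorrelated and have mean zero and variances $\beta_j^{[kl]}$.
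\end{remark}

\section{Finite $M$ Analysis}\label{sec:finite}

We return to Rayleigh fading and allow arbitrary matrices $\Phi^{[k]}$ and $\Omega^{[k]}$. The data symbols are now i.i.d. $\CN(0,1)$, the input distribution implicit in the bounds of \cite{AML}. As there, a rate is the mutual information between a symbol and the corresponding receiver output, and normalization factors are absorbed into $\Phi^{[k]}$ and $\Omega^{[k]}$. Put
$$
\gamma_j^{[kl]}=\frac{\rho_r\tau\,\beta_j^{[kj]}\beta_j^{[kl]}}{1+\rho_r\tau\sum_v\beta_j^{[kv]}}.
$$
From \eqref{eq:z} and \eqref{eq:cov} we have
\begin{equation}\label{eq:gamma}
\begin{aligned}
\E\big[\overline{\hat g_{mj}^{[nj]}}\,g_{mj}^{[kl]}\big]&=\delta_{nk}\gamma_j^{[kl]},\\
\E\big[\overline{\hat g_{mj}^{[nj]}}\,\hat g_{mj}^{[kj]}\big]&=\delta_{nk}\gamma_j^{[kj]}.
\end{aligned}
\end{equation}

We need two lemmas. The first says that correlation between two Gaussian factors has no effect on the variance of their product. This is why interferers with the same pilot and with other pilots can be handled together.

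\begin{lemma}\label{lem:var}
Let $(U_i,V_i)$ be finitely many independent pairs, each jointly circularly symmetric complex Gaussian. Then
$$
\Var\Big[\sum_i\bar U_iV_i\Big]=\sum_i\E|U_i|^2\,\E|V_i|^2.
$$
\end{lemma}

\begin{IEEEproof}
Variances add, so consider one pair. The case $U=0$ is trivial, and by scaling we may assume $\E|U|^2=1$. Write $V=aU+Z$ with $a=\E[\bar UV]$. Then $Z$ is uncorrelated with $U$, hence independent of it, and
$$
\bar UV-a=a(|U|^2-1)+\bar UZ.
$$
The two terms are orthogonal since $\E Z=0$, and the exponential variable $|U|^2$ has variance one. So $\Var[\bar UV]=|a|^2+\E|Z|^2=\E|V|^2$.
\end{IEEEproof}

The second lemma turns a conditional mean and variance into a rate.

\begin{lemma}\label{lem:rate}
Let $s_1,\ldots,s_L$ be distinct data symbols. Suppose that $\Ed[y]=\sum_va_vs_v$ with constants $a_v$, and that $\sigma^2=\E[\Vd[y]]$ is positive and finite. Then
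$$
I(y;s_l)\ge\log\Big(1+\frac{|a_l|^2}{\sum_{v\ne l}|a_v|^2+\sigma^2}\Big).
$$
\end{lemma}

\begin{IEEEproof}
We have $\E[y\bar s_l]=a_l$ and $P=\E|y|^2=\sum_v|a_v|^2+\sigma^2$. Hence $\E|s_l-\bar a_ly/P|^2=1-|a_l|^2/P$. The circular Gaussian distribution maximizes differential entropy $h$ for a given second moment, so
$$
h(s_l|y)\le h(s_l-\bar a_ly/P)\le\log\big(\pi e(1-|a_l|^2/P)\big).
$$
Subtract this from $h(s_l)=\log(\pi e)$.
\end{IEEEproof}

\subsection{Performance of LSFP with Finite $M$}

With the factors $1/\lambda_j^{[n]}$ absorbed into $\Phi^{[n]}$, the received signal is
\begin{equation}\label{eq:yU}
y^{[kl]}=\sum_{m,j}\bar U_{mj}\,g_{mj}^{[kl]}+w^{[kl]},
\end{equation}
where $U_{mj}=\sqrt{\rho_f}\sum_n\bar c_j^{[n]}\hat g_{mj}^{[nj]}$ is the conjugate of the sample sent by antenna $(m,j)$. The following is \cite[Theorem 7]{AML}, where two upper summation limits printed as $l$ should be read as $L$.

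\begin{theorem}\label{thm:downM}
The downlink rate satisfies
$$
I(y^{[kl]};s^{[kl]})\ge\log\bigg(1+\frac{M^2\rho_f\big|\sum_j\gamma_j^{[kl]}\phi_j^{[kl]}\big|^2}{M^2I_1+MI_2+1}\bigg),
$$
where
\begin{align*}
I_1&=\rho_f\sum_{v\ne l}\Big|\sum_j\gamma_j^{[kl]}\phi_j^{[kv]}\Big|^2,\\
I_2&=\rho_f\sum_{j,n}\beta_j^{[kl]}\gamma_j^{[nj]}\sum_v|\phi_j^{[nv]}|^2.
\end{align*}
\end{theorem}

\begin{IEEEproof}
For fixed data, the pairs $(U_{mj},g_{mj}^{[kl]})$ satisfy the assumptions of Lemma \ref{lem:var}. So \eqref{eq:yU} and \eqref{eq:gamma} give
\begin{align*}
\Ed[y^{[kl]}]&=M\sqrt{\rho_f}\sum_v\Big(\sum_j\gamma_j^{[kl]}\phi_j^{[kv]}\Big)s^{[kv]},\\
\Vd[y^{[kl]}]&=1+M\rho_f\sum_j\beta_j^{[kl]}\sum_n\gamma_j^{[nj]}|c_j^{[n]}|^2.
\end{align*}
Since $\E|c_j^{[n]}|^2=\sum_v|\phi_j^{[nv]}|^2$, the second line has mean $1+MI_2$. Apply Lemma \ref{lem:rate}.
\end{IEEEproof}

\subsection{Performance of LSFD with Finite $M$}

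The output of the controller is now $\hat x^{[kl]}=\sum_j\omega_l^{[kj]}\tilde x^{[kj]}$, with weights that are not all zero. The following is \cite[Theorem 8]{AML}.

\begin{theorem}\label{thm:upM}
The uplink rate satisfies
$$
I(\hat x^{[kl]};x^{[kl]})\ge\log\bigg(1+\frac{M^2\rho_r\big|\sum_j\gamma_j^{[kl]}\omega_l^{[kj]}\big|^2}{M^2J_1+MJ_2}\bigg),
$$
where
\begin{align*}
J_1&=\rho_r\sum_{v\ne l}\Big|\sum_j\gamma_j^{[kv]}\omega_l^{[kj]}\Big|^2,\\
J_2&=\sum_j|\omega_l^{[kj]}|^2\gamma_j^{[kj]}\Big(1+\rho_r\sum_{n,v}\beta_j^{[nv]}\Big).
\end{align*}
\end{theorem}

\begin{IEEEproof}
For fixed data, apply Lemma \ref{lem:var} to the pairs $(\hat g_{mj}^{[kj]},\omega_l^{[kj]}y_{mj})$. With \eqref{eq:yj} and \eqref{eq:gamma} we get
\begin{align*}
\Ed[\hat x^{[kl]}]&=M\sqrt{\rho_r}\sum_v\Big(\sum_j\gamma_j^{[kv]}\omega_l^{[kj]}\Big)x^{[kv]},\\
\Vd[\hat x^{[kl]}]&=M\sum_j|\omega_l^{[kj]}|^2\gamma_j^{[kj]}\,\Ed|y_{1j}|^2.
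\end{align*}
Since $\E|y_{1j}|^2=1+\rho_r\sum_{n,v}\beta_j^{[nv]}$, the second line has mean $MJ_2$. Apply Lemma \ref{lem:rate}.
\end{IEEEproof}

\section{Appendix A}

We show that the uplink normalization printed in \cite{AML} does not give the limit in Theorem \ref{thm:up}. Nothing above depends on this example.

Take $K=1$, $L=2$, and $\rho_r=\tau=1$, and omit the user index. Let the two symbols be independent and uniform on $\{\pm1,\pm i\}$, and let
$$
\bB_{\rm U}=\begin{pmatrix}1&2\\1&6\end{pmatrix}.
$$
Then $\eta_1^2=4$, $\eta_2^2=8$, $\theta_1=1/4$, and $\theta_2=3/4$. The first row of $\bB_{\rm U}^{-1}$ is $(3/2,-1/2)$, so the printed rule estimates $x^{[1]}$ by
$$
\check x=\frac{3}{2M}\big(\bz_1^\dag\by_1-\bz_2^\dag\by_2\big).
$$
By \eqref{eq:cov}, $\Ed[\check x]=-6x^{[2]}$, which does not involve $x^{[1]}$.

Reveal to the receiver $x^{[2]}$, all channel vectors, and $\bz_1,\bz_2$. They are jointly independent of $x^{[1]}$, so this cannot decrease the mutual information. What remains is a Gaussian channel with gain and noise variance
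$$
A=\bz_1^\dag\bg_1^{[1]}-\bz_2^\dag\bg_2^{[1]},\qquad S=\|\bz_1\|^2+\|\bz_2\|^2.
$$
By \eqref{eq:cov}, $\E A=0$, and so Lemma \ref{lem:var} gives $\E|A|^2=12M$. Also $\E S=12M$. Since $\|\bz_2\|^2/8$ has the Gamma distribution with shape $M$ and scale one, $\E[1/S]\le1/(8(M-1))$ for $M\ge2$. The Gaussian capacity formula and Jensen's inequality give
\begin{align*}
I(\check x;x^{[1]})&\le\E\log(S+|A|^2)+\E\log(1/S)\\
&\le\log\frac{24M}{8(M-1)}.
\end{align*}
The right side tends to $\log3$, while $H(x^{[1]})=2$.

\end{document}
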